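\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GH}{\mathrm{GH}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{A short proof that the giant component of a random geometric graph converges to the manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sample $n$ points uniformly from a compact Riemannian manifold $M$ and join those within distance $r$. Dubin, Gorski and Michelen proved that if the expected degree is $o(n)$ and stays bounded away from the continuum percolation threshold on the supercritical side, then the rescaled giant component converges to $M$ in the Gromov-Hausdorff distance. We give a short proof, which also improves the failure probability from $\exp(-c\log^2 n)$ to $\exp(-n^\theta)$ for any $\theta<1/d^2$, where $d=\dim M$. We compare the graph with its Euclidean counterpart only on balls whose radius is a fixed multiple of $r$, where the two can be coupled to coincide. The balls where the comparison fails are sparse, and an elementary construction of Lipschitz graphs goes around them. The proof uses no percolation estimate for a distorted metric or intensity, and it yields the continuity of the time constant instead of requiring it.
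\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\geq2$ and with distance $d_M$. After rescaling we may assume that $M$ has volume $1$. The \emph{random geometric graph} $G=G_M(n;r)$ has as vertices $n$ independent uniform points of $M$, two of which are adjacent when their distance is at most $r$. We write $d_G$ for its graph distance, $\Delta$ for its expected average degree, and $\mathring G$ for its component of largest diameter. The diameter may be measured with either $d_G$ or $d_M$, since on the events we construct both choices give the same component. The question is whether the metric space $(\mathring G,d_G)$ looks like $M$.

The answer involves two quantities from continuum percolation on $\R^d$, both recalled in Section~\ref{sec:perc}. One is the critical intensity $\lam_c$. The other is the \emph{time constant} $\mu(\lam)\geq1$, the asymptotic ratio of graph distance to Euclidean distance at intensity $\lam>\lam_c$. With $\omega_d$ the volume of the Euclidean unit ball, put $\Delta_c=\omega_d\lam_c$ and $\mubar(\Delta)=\mu(\Delta/\omega_d)$. We prove the following.

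\begin{thm}\label{thm:degree}
Fix $\Delta_0>\Delta_c$, $\eps>0$ and $\theta\in(0,1/d^2)$. There are $\alpha>0$ and $n_0$, depending only on $M,\Delta_0,\eps,\theta$, such that whenever $n\geq n_0$ and $\Delta\in[\Delta_0,\alpha n]$,
\[
\P\left(d_{\GH}\left(\Big(\mathring G,\frac{r}{\mubar(\Delta)}d_G\Big),(M,d_M)\right)>\eps\right)\leq\exp(-n^\theta)\,.
\]
\end{thm}

With $\exp(-c\log^2n)$ on the right-hand side, this is the main theorem of Dubin, Gorski and Michelen \cite[Thm.~1]{DGM}.

It is enough to work along sequences for which $nr^d$ has a limit. We allow this limit to be infinite and set $\mu(\infty)=1$. Say that $G$ is \emph{$(\mu,\eps)$-accurate} if every point of $M$ is within $d_M$-distance $\eps$ of $\mathring G$ and
\[
\Big|\frac r\mu d_G(x,y)-d_M(x,y)\Big|\leq\eps\qquad\text{for all }x,y\in\mathring G\,.
\]
In that case $(\mathring G,\frac r\mu d_G)$ is within Gromov-Hausdorff distance $2\eps$ of $M$ \cite[Cor.~7.3.28]{BBI}.

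\begin{thm}\label{thm:main}
Fix $\eps>0$ and $\theta\in(0,1/d^2)$. Let $n\to\infty$ along any sequence, with $r\to0$ and $nr^d\to\lam\in(\lam_c,\infty]$. Then for all large $n$, the graph $G$ is $(\mu(\lam),\eps)$-accurate with probability at least $1-\exp(-n^\theta)$.
\end{thm}

Because $nr^d$ may approach its limit at any speed, Theorem~\ref{thm:main} forces $\mu$ to be continuous.

\begin{cor}\label{cor:cont}
The function $\mu$ is continuous on $(\lam_c,\infty]$.
\end{cor}
\begin{proof}
Let $T=r\diam(\mathring G,d_G)/\diam(M)$. Along any sequence as in Theorem~\ref{thm:main} we have $T\to\mu(\lam)$ in probability. Now let $\lam^{(j)}\in(\lam_c,\infty)$ tend to $\lam\in(\lam_c,\infty]$. Applying this fact with $nr^d=\lam^{(j)}$ held constant, choose $n_j>n_{j-1}$ and $r_j<1/j$ such that $n_jr_j^d=\lam^{(j)}$ and $\P(|T-\mu(\lam^{(j)})|\leq1/j)>1/2$. Along the sequence $(n_j,r_j)$ we also have $T\to\mu(\lam)$ in probability. Hence $\mu(\lam^{(j)})\to\mu(\lam)$.
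\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
If no $\alpha$ and $n_0$ work, then the bound fails along some sequence with $n\to\infty$, $\Delta\geq\Delta_0$ and $\Delta/n\to0$. Since $\Delta=(n-1)\int_M\vol B_M(x,r)\,dx$, we have $r\to0$, and so $\Delta=(1+o(1))\omega_dnr^d$. Pass to a subsequence on which $nr^d\to\lam\in(\lam_c,\infty]$. Then $\mubar(\Delta)\to\mu(\lam)$ by Corollary~\ref{cor:cont}. For large $n$, a $(\mu(\lam),\eps/4)$-accurate graph is therefore $(\mubar(\Delta),\eps/2)$-accurate. Theorem~\ref{thm:main} now shows that the bound holds for large $n$ in the subsequence, a contradiction.
\end{proof}

\subsection{Earlier work}

The proof in \cite{DGM} covers $M$ by patches of macroscopic size and places the graph on each patch between two Euclidean graphs of slightly different intensities. To match the resulting upper and lower bounds it invokes the continuity of $\mu$, which is the subject of a separate paper of Dubin and Gorski \cite{DG}. Uniqueness of large components is not a monotone property, so the proof also has to adapt the arguments behind \cite[Prop.~10.13]{Pen} and \cite[Lem.~3.4]{YCG} to distorted metrics and intensities. Nearly linear degrees are covered by a separate theorem. The later papers \cite{Gor,SDH}, on homology and on moving particles, build on the estimates of \cite{DGM}.

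We keep only two of the percolation results used in \cite{DGM}: the distance estimate of Yao, Chen and Guo \cite{YCG}, and the uniqueness theorem of Penrose and Pisztora \cite{PP,Pen}. Both are applied as published, in $\R^d$ and at a single intensity. Corollary~\ref{cor:cont} is weaker than the Lipschitz continuity proved in \cite{DG}, but it is all that Theorem~\ref{thm:degree} needs.

The tools we use have well-known antecedents. Coarse-graining at a large fixed scale is standard for passage times and chemical distances \cite{GK,AP,GM}, and was used to prove continuity of lattice time constants in \cite{GMPT}. Lemma~\ref{lem:sparse} is a path count of the kind used for greedy lattice animals \cite{CGGK}. Lemma~\ref{lem:lipschitz} is a deterministic version of the \emph{Lipschitz percolation} construction of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}. Related star-shaped spheres appear in work of Grimmett and Holroyd \cite{GH}, and Lipschitz surfaces of good cells in work of Gracar and Stauffer \cite{GS}. Our local estimate for $\lam=\infty$ is the argument of \cite{BSLT} and \cite[Sec.~7]{DGM}, and we de-Poissonize as in \cite{DGM}. What is new here is the way these tools are combined to prove Theorem~\ref{thm:degree}.

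\subsection{Outline of the proof}

Take $Lr$ as the unit of length, where $L$ is a large constant, and call a point \emph{good} if the conclusion of the theorem holds in a ball of bounded radius around it. Such a ball contains $O(1)$ vertices on average when $\lam<\infty$. As $r\to0$, the graph in it can be coupled to equal the Euclidean graph with probability tending to $1$. So each point is good with probability close to $1$, and a path count shows that bad points are sparse. This occupies Section~\ref{sec:local}, which contains all of the probability.

In Section~\ref{sec:around} we show that a sphere or a segment can be pushed off the bad points by a perturbation with small Lipschitz constant. Section~\ref{sec:global} draws the conclusions. Graph distances are not too small, because a path spends little time near bad points. They are not too large, because any vertex in a big component has a path to the perturbed sphere around it, and two such spheres are joined by perturbed segments.

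\section{Preliminaries}

\subsection{The geometry of \texorpdfstring{$M$}{M}}

Throughout, $C$ denotes a constant that depends only on $M$ and may change from line to line. Balls are closed. We use two standard consequences of compactness.
\begin{enumerate}[(M1)]
\item For small $t$, normal coordinates at $z$ identify $B_M(z,t)$ with the Euclidean ball of radius $t$. They preserve distances from $z$, and they change all other distances and volumes by a factor that tends to $1$ as $t\to0$, uniformly in $z$.
\item For $0<a\leq b$, a ball of radius $b$ contains at most $C(b/a)^d$ points at mutual distance at least $a$.
\end{enumerate}
The second holds because a ball of radius $t\leq\diam(M)$ has volume comparable to $t^d$.

\subsection{Continuum percolation}\label{sec:perc}

Let $G^\lam$ be the graph on a Poisson process of intensity $\lam$ in $\R^d$ that joins points at distance at most $1$. There is $\lam_c\in(0,\infty)$ such that almost surely $G^\lam$ has no infinite component if $\lam<\lam_c$, and exactly one, denoted $C_\infty$, if $\lam>\lam_c$ \cite[Ch.~9]{Pen}. Write $\P_{x,y}$ for the law of the process with the points $x,y$ added. The first result below defines the time constant, and the second is a special case of \cite[Prop.~10.13]{Pen}.

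\begin{thm}[Yao, Chen and Guo \cite{YCG}]\label{thm:YCG}
For each $\lam\in(\lam_c,\infty)$ there is $\mu(\lam)\in[1,\infty)$ with the following property. For each $\xi>0$ there is $c>0$ such that, when $\|x-y\|$ is large enough,
\[
\P_{x,y}\left(x,y\in C_\infty\ \text{ and }\ \left|\frac{d_{G^\lam}(x,y)}{\mu(\lam)\|x-y\|}-1\right|>\xi\right)\leq e^{-c\|x-y\|}\,.
\]
\end{thm}

\begin{thm}[Penrose and Pisztora \cite{PP,Pen}]\label{thm:PP}
Fix $\lam\in(\lam_c,\infty)$ and $a\in(0,1)$. With probability tending to $1$ as $s\to\infty$, the subgraph of $G^\lam$ induced on $[-s,s]^d$ has at most one component of Euclidean diameter at least $as$.
\end{thm}

\subsection{Units and parameters}

For the rest of the paper fix $\theta$ and a sequence as in Theorem~\ref{thm:main}, and write $\lam_n=nr^d$ and $\mu=\mu(\lam)$. Fix $\eta\in(0,1/10)$. A constant $L\geq1/\eta$, independent of $n$, will be chosen in Lemma~\ref{lem:sparse}, and $n$ is always taken large in terms of all these choices. Set
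\[
\rho=\frac{d_M}{Lr}\,,\qquad D=\frac{d_G}{\mu L}\,,\qquad m=\lceil r^{-d\theta}\rceil\,,\qquad h=10m\,.
\]
Our aim is to show that $D$ is close to $\rho$. From now on, distances, lengths and balls $B(\cdot,\cdot)$ refer to $\rho$ unless we say otherwise, and normal coordinates are rescaled accordingly. Edges of $G$ have length at most $1/L\leq\eta$. Since $\theta<1/d^2$,
\begin{equation}\label{eq:h}
(Lh)^d=o(1/r)\,.
\end{equation}
In particular, by (M1), normal coordinates are $(1+\eta)$-bi-Lipschitz on every ball of radius $2h/\eta$.

\section{Comparing with Euclidean space at a fixed scale}\label{sec:local}

Call a vertex \emph{large} if its component has $\rho$-diameter greater than $\eta$. Call a point $z\in M$ \emph{good} if
\begin{enumerate}[(a)]
\item every point of $B(z,1)$ is within distance $\eta$ of a large vertex, and
\item $|D(x,y)-\rho(x,y)|\leq\eta$ for all large vertices $x,y\in B(z,3)$.
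\end{enumerate}
Otherwise $z$ is \emph{bad}. Whether $z$ is good depends only on the vertices in $B(z,10\mu)$. Indeed, whether $x$ is large is decided inside $B(x,2\eta)$, and (b) involves only paths with at most $7\mu L$ edges, which have length at most $7\mu$.

The \emph{Poisson model} is the graph obtained by replacing the $n$ uniform points with a Poisson process of intensity $n$ on $M$.

\subsection{A given point is likely to be good}

\begin{lem}\label{lem:local}
For every $A>0$ there is $L\geq1/\eta$ such that, in the Poisson model and for all large $n$,
\[
\sup_{z\in M}\P(z\text{ is bad})\leq\exp(-A\lam_n^\theta)\,.
\]
\end{lem}
\begin{proof}
Put $\xi=\eta/20$. Suppose first that $\lam<\infty$. The right-hand side then has a positive limit, so it suffices to make the limit superior of the left-hand side arbitrarily small by taking $L$ large.

Consider the Euclidean graph $G^\lam$, with $\rho(x,y)=\|x-y\|/L$ and $D=d_{G^\lam}/(\mu L)$. With probability tending to $1$ as $L\to\infty$, the following hold:
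\begin{enumerate}[(i)]
\item every point of $B(0,4)$ is within distance $\xi$ of $C_\infty$;
\item every large vertex in $B(0,3)$ belongs to $C_\infty$;
\item $|D(x,y)-\rho(x,y)|\leq\xi$ for all $x,y\in C_\infty\cap B(0,4)$ with $\rho(x,y)\geq\xi$.
\end{enumerate}
For (i), cover $B(0,4)$ by a fixed number of balls of radius $\xi/2$. Their Euclidean radii tend to infinity, so by stationarity each meets $C_\infty$ with probability tending to $1$. For (ii), note that each large vertex in $B(0,3)$ lies in a component of $\rho$-diameter greater than $\eta$ of the subgraph induced on the cube of $\rho$-side $10$ centered at $0$. By Theorem~\ref{thm:PP} there is only one such component, and by (i) it meets $C_\infty$. For (iii), Theorem~\ref{thm:YCG} (with $\xi/8$ in place of $\xi$) and the Mecke formula \cite[Thm.~4.4]{LP} bound the expected number of violating pairs by $O(L^{2d}e^{-c\xi L})$.

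If $x,y\in C_\infty\cap B(0,3)$ and $\rho(x,y)<\xi$, then (i) provides $w\in C_\infty$ with $2\xi\leq\rho(x,w)\leq4\xi$. Thus $\xi\leq\rho(y,w)\leq5\xi$, and (iii) gives $D(x,y)\leq D(x,w)+D(w,y)\leq11\xi$. So under (i)--(iii) the origin satisfies (a) and (b), and does so with errors at most $11\xi<\eta$.

Now fix $L$ and let $n\to\infty$. Identify $B(z,10\mu)\subset M$ with $B(0,10\mu)$ by normal coordinates. By (M1) and $\lam_n\to\lam$, the intensity and the distance function on this ball converge to those of the Euclidean model, uniformly on the ball and in $z$. We may therefore couple the two Poisson processes so that they coincide on the ball with probability $1-o(1)$. Almost surely, no two Euclidean points are at distance exactly $1/L$ or $\eta$. Hence with probability $1-o(1)$, the pairs of points at distance at most $1/L$ are the same in both models, and so are the pairs at distance at most $\eta$. The two graphs on the ball are then identical. They thus have the same large vertices in $B(z,3)$ and the same values of $\min\{D,7\}$ between them. As $\rho$ changes by $o(1)$, it follows that $z$ is good whenever (i)--(iii) also hold. This settles the case $\lam<\infty$.

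If $\lam=\infty$, so that $\mu=1$, take $L=2/\eta$. Cover $B(z,6)$ by at most $C(L/\xi)^d$ balls of radius $\xi/(4L)$. Each contains no vertex with probability at most $\exp(-\xi^d\lam_n/C)$. Since $\lam_n\to\infty$ and $\theta<1$, all of them contain a vertex with probability at least $1-\exp(-A\lam_n^\theta)$. Suppose this happens, and let $x,y\in B(z,3)$ be vertices. Cut a minimizing geodesic from $x$ to $y$ into $\lceil L\rho(x,y)/(1-\xi)\rceil$ equal pieces, and move each cut point to a vertex within distance $\xi/(2L)$. This produces a path in the graph, so
\[
\rho(x,y)\leq D(x,y)\leq\frac{\rho(x,y)}{1-\xi}+\frac1L\leq\rho(x,y)+\eta\,.
\]
This is (b). It also shows that all vertices in $B(z,3)$ lie in one component. They are therefore large, and (a) follows.
\end{proof}

\subsection{Bad points are sparse}

Fix a maximal set $Z\subset M$ of points at mutual distance at least $1$, and let $\cB$ be the set of bad points of $Z$. Say that $\cB$ is \emph{sparse} if every sequence $b_1,\dots,b_k$ of distinct points of $\cB$ satisfies
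\begin{equation}\label{eq:sparse}
k\leq m+\frac{\eta}{64}\sum_{i<k}\rho(b_i,b_{i+1})\,.
\end{equation}
We call the sum in \eqref{eq:sparse} the \emph{length} of the sequence.

\begin{lem}\label{lem:sparse}
There is $L\geq1/\eta$ such that in $G_M(n;r)$, for all large $n$, the set $\cB$ is sparse with probability at least $1-\exp(-n^\theta)$.
\end{lem}
\begin{proof}
Put $K=64/\eta$. It suffices to exclude sequences of exactly $m$ distinct points of $\cB$ with length at most $Km$. For then, splitting any sequence of $k$ distinct points of $\cB$ into blocks of $m$ shows that its length is at least $Km\lfloor k/m\rfloor\geq K(k-m)$.

By (M2) we have $\sum_{z'\in Z}e^{-\rho(z,z')}\leq C$ for every $z\in Z$. So the number of sequences of $m$ points of $Z$ with length at most $Km$ is at most
\[
e^{Km}\sum_{z_1,\dots,z_m\in Z}\ \prod_{i<m}e^{-\rho(z_i,z_{i+1})}\leq|Z|\,(Ce^K)^m\,.
\]
By (M2) again, any $m$ distinct points of $Z$ include at least $m/J$ points at mutual distance greater than $20\mu$, where $J=C(20\mu)^d$. In the Poisson model these points are bad independently of one another.

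None of $C,K,J$ depends on $L$. We may thus choose $A$ such that $Ce^K\exp(-At^\theta/J)\leq\exp(-2t^\theta)$ for all $t\geq\lam_c$, and then take $L$ from Lemma~\ref{lem:local}. In the Poisson model,
\[
\P(\cB\text{ is not sparse})\leq|Z|\exp(-2\lam_n^\theta m)\leq|Z|\exp(-2n^\theta)\,,
\]
because $\lam_n^\theta m\geq(\lam_nr^{-d})^\theta=n^\theta$. Moreover $|Z|\leq Cr^{-d}=O(n)$. Finally, $G_M(n;r)$ is the Poisson model conditioned on having $n$ vertices, an event of probability at least $1/(3\sqrt n)$. The factor $3\sqrt n\,|Z|$ is at most $\exp(n^\theta)$ for large $n$.
\end{proof}

\section{Going around the bad points}\label{sec:around}

The rest of the proof is deterministic. We fix $L$ as in Lemma~\ref{lem:sparse} and \emph{assume from now on that $\cB$ is sparse}.

Call $p\in M$ \emph{safe} if no point of $\cB$ lies in $B(p,1)$, and call a set or a curve safe if all its points are safe. By the maximality of $Z$, a safe point $p$ is within distance $1$ of a good point. Therefore $p$ is within distance $\eta$ of a large vertex, and
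\begin{equation}\label{eq:safe}
|D(x,y)-\rho(x,y)|\leq\eta\qquad\text{for all large vertices }x,y\in B(p,2)\,.
\end{equation}
This lets the graph follow any safe curve.

\begin{lem}\label{lem:follow}
If $x$ and $y$ are large vertices within distance $\eta$ of the two ends of a safe curve of length $\ell$, then $D(x,y)\leq(1+3\eta)(\ell+1)$.
\end{lem}
\begin{proof}
Cut the curve into at most $\ell+1$ pieces of length at most $1$. Choose a large vertex within distance $\eta$ of each cut point, using $x$ and $y$ at the ends. Consecutive vertices are at $\rho$-distance at most $1+2\eta$, and so at $D$-distance at most $1+3\eta$ by \eqref{eq:safe}.
\end{proof}

\subsection{Safe Lipschitz graphs}

To construct safe sets, we start from the graph of the zero function and lift it by a shallow cone wherever it comes close to $\cB$. Sparseness limits how high the cones can pile up.

\begin{lem}\label{lem:lipschitz}
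Let $(U,\sigma)$ be a metric space and let $\Phi:U\times[0,h]\to M$ satisfy
\begin{equation}\label{eq:bilip}
\tfrac12\big(\sigma(u,u')+|t-t'|\big)\leq\rho\big(\Phi(u,t),\Phi(u',t')\big)\leq2\big(\sigma(u,u')+|t-t'|\big)
\end{equation}
for all $u,u',t,t'$. Then there is an $\eta$-Lipschitz function $F:U\to[0,h]$ such that $\Phi(u,F(u))$ is safe for every $u\in U$.
\end{lem}
\begin{proof}
Let $F_0=0$. Suppose that $F_{j-1}:U\to[0,h]$ is $\eta$-Lipschitz and that $\Phi(u_j,t_j)$ is not safe for some $u_j\in U$, where $t_j=F_{j-1}(u_j)$. Choose $b_j\in\cB$ within distance $1$ of $\Phi(u_j,t_j)$ and define the $\eta$-Lipschitz function
\[
F_j(u)=\max\big\{F_{j-1}(u),\ t_j+5-\eta\,\sigma(u_j,u)\big\}\,.
\]
We show that $b_j$ differs from $b_1,\dots,b_{j-1}$ and that $F_j\leq h$. Since $\cB$ is finite, the procedure must then stop, and its last function is the required $F$.

For $i<j$ we have $t_j\geq t_i+5-\eta\,\sigma(u_i,u_j)$, so $\sigma(u_i,u_j)+|t_j-t_i|\geq5$. By \eqref{eq:bilip}, the points $\Phi(u_i,t_i)$ and $\Phi(u_j,t_j)$ are more than $2$ apart. Hence $b_i\neq b_j$.

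By construction, either $t_j=0$ or $t_j=t_i+5-\eta\,\sigma(u_i,u_j)$ for some $i<j$. Tracing this relation backwards gives indices $i_1<\dots<i_k=j$ with
\[
t_{i_1}=0\,,\qquad t_{i_{a+1}}-t_{i_a}=5-\eta s_a\,,\qquad\text{where }s_a=\sigma(u_{i_a},u_{i_{a+1}})\,.
\]
Summing, we find $0\leq t_j=5(k-1)-\eta\sum_as_a$. Thus $\sum_as_a\leq5k/\eta$ and $\sum_a|t_{i_{a+1}}-t_{i_a}|\leq10k$. By \eqref{eq:bilip}, the sequence $b_{i_1},\dots,b_{i_k}$ has length at most
\[
2k+2(5k/\eta+10k)\leq32k/\eta\,.
\]
Now \eqref{eq:sparse} gives $k\leq m+k/2$. Therefore $t_j+5\leq5k\leq10m=h$, and so $F_j\leq h$.
\end{proof}

\subsection{Spheres and segments}

We apply Lemma~\ref{lem:lipschitz} twice. Both applications use $d\geq2$.

\begin{lem}\label{lem:spheres}
There are nonempty safe sets $\Sigma_p\subset B(p,3h)$, one for each $p\in M$, with the following properties.
\begin{enumerate}[(1)]
\item Every curve from a point at distance less than $2h$ from $p$ to a point outside $B(p,3h)$ meets $\Sigma_p$.
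\item For all $p,q\in M$, any point of $\Sigma_p$ is joined to any point of $\Sigma_q$ by a safe curve of length at most $(1+C\eta)\rho(p,q)+Ch$.
\end{enumerate}
\end{lem}
\begin{proof}
Work in normal coordinates at $p$. Let $U$ be the sphere $\{\|u\|=2h\}$ with $\sigma(u,u')=\|u-u'\|$, and let $\Phi(u,t)=(1+\frac t{2h})u$. Then
\[
\|\Phi(u,t)-\Phi(u',t')\|^2=(t-t')^2+\Big(1+\frac t{2h}\Big)\Big(1+\frac{t'}{2h}\Big)\|u-u'\|^2\,.
\]
The coefficient of $\|u-u'\|^2$ lies in $[1,9/4]$ and the coordinates are $(1+\eta)$-bi-Lipschitz, so \eqref{eq:bilip} holds. Take $F$ from Lemma~\ref{lem:lipschitz} and let $\Sigma_p=\{\Phi(u,F(u)):u\in U\}$.

A curve as in (1) has a subarc that crosses the annulus $\{2h\leq\|w\|\leq3h\}$. Along it, the continuous function $\|w\|-2h-F(2hw/\|w\|)$ goes from a value at most $0$ to a value at least $0$. It vanishes only on $\Sigma_p$, which proves (1). Also, $\Sigma_p$ is the image of $U$ under a $4$-Lipschitz map, so any two of its points are joined within $\Sigma_p$ by a curve of length at most $8\pi h$.

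For (2), suppose first that $\rho(p,q)\leq h/\eta$. In the same coordinates, let $U$ now be the straight segment that starts at $p$, passes through $q$, and continues for a further length $5h$. Let $\Phi(u,t)=u+te$, where $e$ is a unit vector orthogonal to $U$. Again \eqref{eq:bilip} holds, and Lemma~\ref{lem:lipschitz} gives a safe curve $u\mapsto u+F(u)e$ of length at most $(1+\eta)^2(\rho(p,q)+5h)$. This curve passes within distance $(1+\eta)h<2h$ of each of $p$ and $q$, and it ends at distance at least $5h/(1+\eta)>3h$ from both. By (1) it meets $\Sigma_p$ and $\Sigma_q$. Adding arcs inside these two sets, we join any point of $\Sigma_p$ to any point of $\Sigma_q$ by a safe curve of length at most $(1+\eta)^2\rho(p,q)+Ch$.

For general $p$ and $q$, cut a minimizing geodesic between them into at most $1+\eta\rho(p,q)/h$ pieces of length at most $h/\eta$, and concatenate the curves just constructed.
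\end{proof}

\section{Global distance bounds and proof of Theorem~\ref{thm:main}}\label{sec:global}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
All large vertices $x,y$ satisfy $D(x,y)\geq(1-C\eta)\rho(x,y)-Cm$.
\end{prop}
\begin{proof}
We may assume that $x$ and $y$ are connected. Take a shortest path in $G$ from $x$ to $y$, and note that all its vertices are large. Put $x_0=x$. As long as $\rho(x_i,y)\geq1$, find the last vertex of the path at distance less than $1$ from $x_i$, and let $x_{i+1}$ be the vertex after it. This produces vertices $x_0,\dots,x_N$, in order along the path and at mutual distance at least $1$, with $\rho(x_i,x_{i+1})\leq1+\eta$ and $\rho(x_N,y)<1$. In particular
\begin{equation}\label{eq:N}
\rho(x,y)\leq(1+\eta)N+1\,.
\end{equation}

To each unsafe $x_i$ assign a point of $\cB$ within distance $1$ of it. By (M2), no point is assigned more than $C$ times. Points assigned to $x_i$ and $x_j$, where $i<j$, are at distance at most $2+2(j-i)\leq4(j-i)$. So the distinct assigned points, listed in order of first appearance, form a sequence of length at most $4N$. By \eqref{eq:sparse}, at most $C(m+\eta N)$ of the $x_i$ are unsafe.

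If $x_i$ is safe and $i<N$, then $D(x_i,x_{i+1})\geq1-\eta$ by \eqref{eq:safe}. Hence
\[
D(x,y)\geq\sum_{i<N}D(x_i,x_{i+1})\geq(1-\eta)N-C(m+\eta N)\,,
\]
and \eqref{eq:N} finishes the proof.
\end{proof}

\subsection{The giant component and the upper bound}

\begin{prop}\label{prop:upper}
One component of $G$ has strictly larger diameter than all others, with respect to both $d_M$ and $d_G$. This component $\mathring G$ comes within distance $4h$ of every point of $M$, and
\[
D(x,y)\leq(1+C\eta)\rho(x,y)+C(Lh)^d\qquad\text{for all }x,y\in\mathring G\,.
\]
\end{prop}
\begin{proof}
Let $V_p$ be the set of large vertices within distance $\eta$ of $\Sigma_p$. It is nonempty because $\Sigma_p$ is safe. Lemmas~\ref{lem:follow} and~\ref{lem:spheres} give
\begin{equation}\label{eq:V}
D(v,w)\leq(1+C\eta)\rho(p,q)+Ch\qquad\text{for all }v\in V_p,\ w\in V_q\,.
\end{equation}
Thus all the sets $V_p$ lie in one component $\kappa$, which comes within distance $4h$ of every point of $M$. By \eqref{eq:h}, both the $\rho$-diameter and the graph diameter of $\kappa$ are at least a positive constant times $1/r$.

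On a shortest path in $G$, the vertices in even positions are pairwise non-adjacent, and so are more than $1/L$ apart. By (M2), a shortest path contained in a ball of radius $4h$ therefore has at most $C(Lh)^d$ edges.

Let $x$ be a vertex whose component is not contained in $B(x,3h)$, and take a shortest path in $G$ from $x$ to the complement of this ball. It stays in $B(x,4h)$, and its vertices are large. If we draw its edges as minimizing geodesics, it meets $\Sigma_x$ by Lemma~\ref{lem:spheres}(1). So it has a vertex $x'\in V_x$. We conclude that $x\in\kappa$ and
\begin{equation}\label{eq:escape}
D(x,x')\leq C(Lh)^d\,.
\end{equation}

Every component other than $\kappa$ is thus contained in a ball of radius $3h$. It has $\rho$-diameter at most $6h$ and graph diameter at most $C(Lh)^d$, and both are $o(1/r)$. Hence $\kappa=\mathring G$ in either sense. Since $\kappa$ is contained in no ball of radius $3h$, the bound \eqref{eq:escape} applies to all of its vertices. For $x,y\in\kappa$, we finish by applying \eqref{eq:V} and \eqref{eq:escape} to the three terms in $D(x,y)\leq D(x,x')+D(x',y')+D(y',y)$.
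\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sparse}, the set $\cB$ is sparse with probability at least $1-\exp(-n^\theta)$. On this event Propositions~\ref{prop:lower} and~\ref{prop:upper} apply, and all vertices of $\mathring G$ are large. Multiplying both bounds by $Lr$ gives
\[
\Big|\frac r\mu d_G(x,y)-d_M(x,y)\Big|\leq C\eta\diam(M)+CLr(Lh)^d\qquad\text{for all }x,y\in\mathring G\,.
\]
Moreover, every point of $M$ is within $d_M$-distance $4Lrh$ of $\mathring G$. Since $C$ depends only on $M$, we may choose $\eta$ at the outset so that $C\eta\diam(M)\leq\eps/2$. By \eqref{eq:h}, both $Lr(Lh)^d$ and $Lrh$ tend to $0$. So $G$ is $(\mu,\eps)$-accurate for all large $n$.
\end{proof}

\end{document}
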